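\documentclass[letterpaper,10pt,journal,romanappendices,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newcommand{\msf}{\mathsf}
\newcommand{\mbb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\snr}{\mathsf{SNR}}
\DeclareMathOperator{\dep}{dep}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\title{On the Capacity of Band-Limited Gaussian Channels\\with Timing Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the band-limited Gaussian channel when the transmitted waveform is read against a drifting clock that neither terminal knows, and determine its capacity to first order at high signal-to-noise ratio. When the drift is a Wiener process of any fixed positive variance, the capacity is asymptotically $5/6$ of that of the synchronized channel. When the clock is arbitrary subject to a fixed tolerance on its rate, the fraction is $4/5$. Both results are special cases of formulas that hold uniformly in the strength of the drift. These rates are achieved by writing the data into the heights of the peaks of a tone near the band edge. The converses hold for all codes and receivers, and rest on a count of band-limited signals up to small changes of time. We also show that Gaussian inputs are suboptimal to first order, and that the capacity is not monotone in the variance of the drift.
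\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hannon's} formula for the band-limited Gaussian channel assumes that the transmitter and the receiver keep the same time. Real clocks drift. Since the work of Dobrushin \cite{dob}, information theory has mostly represented the drift by its coarsest effects, namely deleted, inserted and replicated symbols. Iyengar, Siegel and Wolf \cite{isw} made the drift explicit by writing the deletion-replication channel as $Y_i=X_{\Gamma_i}$ with $\Gamma_i=i-Z_i$, where $Z$ is an integer-valued random walk. In a recording or communication system, however, the input is a waveform and the drift takes continuous values. How much of Shannon's capacity survives in this setting has, to the best of our knowledge, not been determined even to first order.

In this paper we answer that question at high signal-to-noise ratio (SNR). We treat the two basic descriptions of a clock: a random walk, and a worst-case clock with a tolerance on its rate. In each case timing errors destroy a definite fraction of the degrees of freedom, and we find that fraction exactly.

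Section \ref{sec_model} defines the channels and reviews earlier work. Section \ref{sec_main} states the capacity formulas. We construct codes in Section \ref{sec_ach} and prove the matching upper bounds in Section \ref{sec_conv}. Section \ref{sec_conc} contains closing remarks, and the longer proofs are in the appendices.

\section{Waveform Channels with Timing Errors}\label{sec_model}

\begin{rem}[Notation]
Logarithms are natural, and time is measured in Nyquist intervals. We write $\mbb{B}$ for the set of continuous real functions $x$ that satisfy
\[
A(x)^2\triangleq\int_{\mbb R}\frac{x(s)^2}{1+s^2}\,ds<\infty
\]
and whose distributional Fourier transform is supported in $[-\pi,\pi]$. The noise level is $\eps$, and we put $\snr=\eps^{-2}$ and $\lambda=\log(1/\eps)$. The codeword duration $T$ tends to infinity first. All other asymptotic notation refers to $\eps\to0$ and is uniform in the clock parameters $\sigma$ and $\xi$ below. We write $a\lesssim b$ if $a\le\lambda^{c}b$ for a constant $c$ and all small $\eps$. The supremum norm is $\|\cdot\|$, and $a^-=\max\{-a,0\}$.\hfill$\square$
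\end{rem}

\begin{defn}[Timing Error Channel]
Given an input $x\in\mbb B$ and a \emph{clock} $\Gamma_t=t-Z_t$, the output is
\begin{equation}
Y_t=\int_0^t x(\Gamma_u)\,du+\eps W_t,\qquad 0\le t\le T,
\end{equation}
where $W$ is a standard Brownian motion independent of $(x,\Gamma)$. A code of duration $T$ consists of inputs with $\int_{\mbb R}x^2\le T$.\hfill$\square$
\end{defn}

\begin{defn}[Wiener Clock]
Here $Z_t=\sigma B_t$, where $B$ is a standard Brownian motion independent of the input. We assume $0<\sigma\le\sigma_0$ for an arbitrary fixed constant $\sigma_0$.\hfill$\square$
\end{defn}

\begin{defn}[Bounded Clock]
Here $\Gamma$ is any Lipschitz function with $\Gamma_0=0$, $\Gamma_T=T$ and $|\dot\Gamma-1|\le\xi$, where $0<\xi\le1/2$. The error probability of each codeword is its supremum over these clocks.\hfill$\square$
\end{defn}

The capacities $C_{\rm W}(\eps,\sigma)$ and $C_{\rm B}(\eps,\xi)$ are the suprema of the rates, in nats per unit time, at which the average error probability can be made to vanish. With a perfect clock the capacity is $C_0=\frac12\log(1+\snr)$.

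\subsection{Prior work}
For discrete synchronization errors, the coding theorem is due to Dobrushin \cite{dob}. Bounds for channels with deletions and replications appear in \cite{isw,mtl}. Recent work confines the capacity of the binary deletion channel to a narrow interval \cite{pap} and finds the exact capacity of some channels with replications only \cite{kov}.

A Wiener time shift is the standard description of a free-running oscillator \cite{dmr}, and random-walk offsets are widely used in the study of timing recovery \cite{barry}. Zeng, Tokas, Motwani and Kav\v{c}i\'c \cite{zeng} bounded the information rates of noisy channels with such errors numerically. Unknown clocks and delays were studied in other continuous-time models in \cite{yeung,ks}.

The closest capacity asymptotics concern phase noise, where the oscillator multiplies the signal by a random phase and leaves the time axis intact. Lapidoth \cite{lap} found the pre-log $1/2$ for a discrete-time model. Ghozlan and Kramer \cite{gk} showed that oversampling increases the achievable rates, and Barletta and Rini \cite{br} studied the resulting degrees of freedom. Those analyses use the fact that a phase rotation preserves the amplitude of the signal at each instant. A change of time does not.

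\subsection{Contributions}
We determine $C_{\rm W}$ and $C_{\rm B}$ up to $o(\log\snr)$, with no restriction on the modulation or on the receiver. The main new tool is an upper bound on the number of band-limited signals that remain distinguishable under changes of time. It is obtained from the zeros of the derivative of the signal.

Several ingredients are borrowed. Adding a strong tone to control the oscillation of a band-limited signal is familiar from Bar-David's sampling theorem \cite{bd}. Estimating the maximum of a signal in white noise is a classical problem \cite{ik}. Our estimator for the strong Wiener clock uses martingale estimating equations \cite{bs}, and draws on the fact that volatility can be measured through noise \cite{gj}. We also use Levenshtein's greedy construction \cite{lev} and the standard entropy bound for a drifted Brownian motion \cite{lehec}.

\section{Capacity at High SNR}\label{sec_main}

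Both answers are expressed through one time scale.

\begin{defn}[Resolution]
The \emph{resolution} of the channel is
\begin{equation}\label{eq_r}
r\triangleq\begin{cases}
\min\big\{1,\ \max\{(\eps/\sigma)^{1/2},(\sigma\eps)^{1/3}\}\big\},&\text{Wiener clock},\\[1mm]
\min\big\{1,\ (\eps/\xi)^{2/5}\big\},&\text{bounded clock}.
\end{cases}
\end{equation}
In both cases $\eps^{2/5}\le r\le1$.\hfill$\square$
\end{defn}

\begin{thm}[Capacity]\label{thm_main}
Uniformly in $\sigma\in(0,\sigma_0]$ and $\xi\in(0,1/2]$, each of $C_{\rm W}(\eps,\sigma)$ and $C_{\rm B}(\eps,\xi)$ equals
\begin{equation}\label{eq_main}
\frac12\log(r\,\snr)+o(\log\snr)=\log\frac{\sqrt r}{\eps}+o(\lambda),
\end{equation}
with the corresponding resolution $r$.\hfill$\blacksquare$
\end{thm}

Substituting \eqref{eq_r} gives the following.

\begin{cor}[Degrees of Freedom]\label{cor_dof}
For all fixed $\sigma>0$ and $\xi\in(0,1/2]$,
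\[
\lim_{\eps\to0}\frac{C_{\rm W}}{C_0}=\frac56,\qquad\lim_{\eps\to0}\frac{C_{\rm B}}{C_0}=\frac45.
\]
If $\sigma^2=\snr^{-\beta}$, then
\[
\lim_{\eps\to0}\frac{C_{\rm W}}{C_0}=\begin{cases}(5-\beta)/6,&0\le\beta\le1/5,\\(3+\beta)/4,&1/5\le\beta\le1,\\1,&\beta\ge1.\end{cases}
\]
In particular, $C_{\rm W}$ is not monotone in $\sigma$ when $\eps$ is small.\hfill$\blacksquare$
\end{cor}

The input that is optimal for a perfect clock does not attain these rates. The next result is proved in Appendix \ref{app_gauss}.

\begin{prop}[Gaussian Inputs]\label{prop_gauss}
Let $X$ be a fixed zero-mean stationary Gaussian process with spectrum in $[-\pi,\pi]$. Put $\mu_2=\msf E X'(0)^2>0$, $\mu_4=\msf EX''(0)^2$ and $\nu=\pi^{-1}\sqrt{\mu_4/\mu_2}$. Under the Wiener clock,
\[
\limsup_{T\to\infty}\frac1TI(X;Y_{[0,T]})\le\log\frac{\sqrt r}{\eps}-(1-\nu)\log\frac1r+o(\lambda).
\]
For a flat spectrum and fixed $\sigma$, the fraction of $C_0$ attained is therefore at most $\frac12+\frac13\sqrt{3/5}<0.759$.\hfill$\blacksquare$
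\end{prop}

\begin{rem}[Interpretation]
The following heuristic explains \eqref{eq_main}. A change of time moves a peak but preserves its height. Averaging for a time $r$ near the peak measures the height with noise $\eps/\sqrt r$. The slope there is of order $r$, so the clock adds an error of order $r\cdot\xi r$ or $r\cdot\sigma\sqrt r$. Balancing the two errors gives $(\eps/\xi)^{2/5}$ and $(\eps/\sigma)^{1/2}$. A strong Wiener clock returns to each peak many times, which helps the receiver and gives the branch $(\sigma\eps)^{1/3}$. Only this branch uses the fact that a Wiener clock is not monotone. Finally, a band-limited signal can have about one extremum per unit time, whereas a Gaussian signal has only $\nu$.\hfill$\square$
\end{rem}

\section{Achievable Rates}\label{sec_ach}

Fix $\delta\in(0,1/10)$, and put $\alpha=1+\delta$ and $n=\lfloor T/\alpha\rfloor$. Constants in this section may depend on $\delta$.

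\subsection{Signals with Prescribed Peaks}

\begin{lem}[Peak Modulation]\label{lem_peaks}
There is an $\eta>0$ such that, for all large $T$ and every $a\in[1-\eta,1+\eta]^n$, some $x\in\mbb B$ has the following properties.
\begin{enumerate}[(i)]
\item We have $\int x^2\le T$, and each derivative of $x$ is bounded independently of $a$ and $T$.
\item The function $x$ is within $1/100$ of $\cos(\pi s/\alpha)$ in $C^2[-2,T+2]$.
\item For $1\le j\le n$, the extremum $s_j$ of $x$ near $\alpha j$ satisfies $x(s_j)=(-1)^ja_j$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Since $\alpha>1$, there is a real even Schwartz function $\psi\in\mbb B$ with $\psi(0)=1$ and $\psi(\alpha j)=0$ for integers $j\ne0$. Poisson summation gives $\sum_j(-1)^j\psi(s-\alpha j)=\cos(\pi s/\alpha)$. For $u\in[-2\eta,2\eta]^n$, extended by zeros, let
\[
x_u(s)=\sum_{j=-j_0}^{n+j_0}(-1)^j(1+u_j)\psi(s-\alpha j).
\]
If $j_0=j_0(\eta)$ is large, then $x_u$ is within $O(\eta)$ of the cosine in $C^2[-2,T+2]$, and its energy outside this interval is $O(1)$. This gives (i) and (ii) for small $\eta$.

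At $\alpha j$ the function $(-1)^jx_u$ has value $1+u_j$, slope $O(\eta)$ and curvature bounded away from zero. Its nearby maximum is therefore $1+u_j+e_j(u)$, where $e_j$ is continuous and $O(\eta^2)$. For small $\eta$, the map $u\mapsto a-1-e(u)$ sends the cube into itself. A Brouwer fixed point gives (iii).
\end{IEEEproof}

We draw the heights from an alphabet of
\[
Q=\lfloor\eta\,\eps^{4\delta-1}\sqrt r\rfloor
\]
points of $[1-\eta,1+\eta]$, spaced $\eps^{1-4\delta}/\sqrt r$ apart.

\subsection{Bounded Clocks and Weak Wiener Clocks}

For these clocks, a peak detector turns the waveform channel into a $Q$-ary channel with few insertions and deletions.

\begin{lem}[Peak Detection]\label{lem_detect}
Consider a bounded clock, or a Wiener clock with $\sigma\le\eps^{1/5-\delta}$. For small $\eps$, the receiver can produce a string within $\delta n$ insertions and deletions of $a$. The probability of success tends to one as $T\to\infty$, uniformly over $a$ and over bounded clocks.
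\end{lem}
\begin{IEEEproof}
Put $b=\eps^\delta r$ and $\theta=\lambda\eps b^{-3/2}=o(1)$. By \eqref{eq_r}, we have $\xi b\le\eps b^{-3/2}$ in the bounded case and $\sigma\sqrt b\le\eps b^{-3/2}$ in the Wiener case. Let $\varphi$ be a smooth kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lceil1/\delta\rceil$. The receiver computes
\[
\tilde Y(t)=\frac1b\int\varphi\Big(\frac{u-t}b\Big)\,dY_u .
\]
Whenever $t$ is the first maximizer of $|\tilde Y|$ on $[t-1/8,t+1/8]$, it outputs the letter nearest to $|\tilde Y(t)|$. Such times are at least $1/8$ apart.

Call an interval $[k,k+1]$ \emph{clean} if, for every $t$ in it, $|W_u-W_t|+|B_u-B_t|$ is at most $\lambda\sqrt b$ when $|u-t|\le b$ and at most $\lambda$ when $|u-t|\le1$. For the bounded clock, omit $B$. These events are finitely dependent and have probability $1-o(1)$.

On a clean interval, $|\Gamma_u-\Gamma_t-(u-t)|\le\theta$ for $|u-t|\le b$. Hence
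\[
x(\Gamma_u)=x(\Gamma_t+u-t)+O\big(\theta(|x'(\Gamma_t)|+b+\theta)\big).
\]
Smoothing the first term gives $x(\Gamma_t)+O(\eps)$. Integration by parts bounds the smoothed noise by $O(\lambda\eps/\sqrt b)=O(b\theta)$. Thus
\begin{equation}\label{eq_smooth}
|\tilde Y(t)-x(\Gamma_t)|=O\big(\theta|x'(\Gamma_t)|+b\theta+\theta^2\big)=o(1).
\end{equation}
Over a unit of clean time, the clock is within $o(1)$ of one whose rate lies in $[1/2,3/2]$. By Lemma \ref{lem_peaks}(ii), in the interior of a clean stretch the detector therefore fires exactly once at each peak and nowhere else.

Near $s_j$, the difference $a_j-|x(s)|$ is at least a constant times $x'(s)^2$. So \eqref{eq_smooth} shows that the maximum of $|\tilde Y|$ there differs from $a_j$ by
\[
O(b\theta+\theta^2)=O\big(\lambda^2\eps^{1-3\delta}/\sqrt r\big),
\]
where we used $r\ge\eps^{2/5}$. This is less than half the spacing of the alphabet, so the letter is correct.

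The number of insertions and deletions is thus at most a constant times the sum of $1+|\Gamma_{k+1}-\Gamma_k|$ over unclean intervals, plus $o(T)$ from the ends of the codeword. By the law of large numbers, this is less than $\delta n$ with probability tending to one when $\eps$ is small.
\end{IEEEproof}

\subsection{Strong Wiener Clocks}

When $\sigma>\eps^{1/5-\delta}$, the largest observed value is no longer accurate enough. Near a peak, however, the local variance of $x(\Gamma_t)$ is nearly proportional to its distance below the peak. The height can then be found by extrapolating the measured variance to zero. Appendix \ref{app_strong} proves the following.

\begin{lem}[Peak Estimation]\label{lem_strong}
Let $\eps^{1/5-\delta}<\sigma\le\sigma_0$, with $\eps$ small. The receiver can compute two strings $\hat a^+$ and $\hat a^-$ of length $O(\lambda T)$ with the following property. With probability tending to one as $T\to\infty$, uniformly in $a$, there are at least $(1-\delta)n$ indices $j$ and strictly increasing positions $k_j$ such that $a_j=\hat a^+_{k_j}$ for even $j$ and $a_j=\hat a^-_{k_j}$ for odd $j$.\hfill$\blacksquare$
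\end{lem}

\begin{IEEEproof}[Proof of the lower bounds in Theorem \ref{thm_main}]
At most $4^nQ^{\delta n}$ words of length $n$ share a subsequence of length at least $(1-\delta)n$ with a given word. Greedy selection gives $4^{-n}Q^{(1-\delta)n}$ words, no two of which share such a subsequence. This code corrects the errors in Lemma \ref{lem_detect}.

In the setting of Lemma \ref{lem_strong}, choose the words independently and uniformly. Decode to the unique word with the stated property. A word other than the transmitted one has the property with probability at most $(O(\lambda))^nQ^{-(1-\delta)n}$, by a union bound over indices and positions.

In both cases we achieve the rate
\[
\frac{1-\delta}{1+\delta}\Big(\log\frac{\sqrt r}\eps-4\delta\lambda\Big)-O(\log\lambda).
\]
Since $\delta$ is arbitrary, the lower bounds follow.
\end{IEEEproof}

\section{Upper Bounds on the Capacity}\label{sec_conv}

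We divide time into blocks and sort the inputs to a block into classes that the receiver cannot resolve. Throughout this section,
\begin{equation}\label{eq_par}
L=\lambda^4,\quad R=\lambda^3,\quad \mbb J=[-R,L+R],\quad K=e^{\sqrt\lambda},\quad v_1=\frac{\eps r^{-3/2}}K,\quad v=\frac{v_1}{K^2}.
\end{equation}
The factor $K$ exceeds every power of $\lambda$, while $\log K=o(\lambda)$. Since $r\ge\eps^{2/5}$, we have $v_1\le r/K$.

\subsection{Approximating the Inputs}

The first lemma is a routine consequence of the band limit, and is proved in Appendix \ref{app_approx}.

\begin{lem}[Local Approximation]\label{lem_approx}
Let $x\in\mbb B$.
\begin{enumerate}[(i)]
\item There is a polynomial $\hat x$, described in a fixed prefix code by $\mathrm{len}(\hat x)=O\big((L+\log(2+A(x)))^2\big)$ nats, such that $\msf E\int_0^L(x-\hat x)^2(\Gamma_t)\,dt\le\eps^4$. This holds for the Wiener clock and for the perfect clock.
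\item If $A(x)\le L^3$, there is a real trigonometric polynomial $\bar x$ of period $L'=L+4R$ and degree at most $N/2$, where $N=(1+o(1))L$, such that
\[
|x-\bar x|+|x'-\bar x'|\le\eps^2\ \text{ on }\mbb J,\qquad\|\bar x\|\lesssim1,\qquad\|\bar x'\|\ge\eps^3.\tag*{$\blacksquare$}
\]
\end{enumerate}
\end{lem}

The classes are built in two stages. The first fixes the derivative of the signal, and the second fixes its levels. In the next definition, $m$ represents the size of the derivative, and $\ell$ the distance over which that size changes.

\begin{defn}[Cells and Depth]\label{def_cell}
A family of $C^2$ functions on $\mbb J$ is a \emph{cell} if there are positive Lipschitz functions $m,\ell$ on $\mbb J$ with
\begin{equation}\label{eq_c1}
r\lesssim\ell\le1,\qquad|\ell'|\lesssim1,\qquad\int_{\mbb J}\frac{ds}\ell\lesssim1,\qquad m\lesssim\ell,\qquad|m'|\lesssim\frac m\ell,
\end{equation}
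such that all members $f,g$ satisfy
\begin{equation}\label{eq_c2}
|f|\lesssim1,\qquad|f'|\lesssim m,\qquad|f''|\lesssim\frac m\ell,\qquad|f'-g'|\lesssim\frac{vm}\ell,
\end{equation}
and $|f'|\ge m/3$ wherever $\ell\ge2r$. The implied exponents are the same for all cells. The \emph{depth} of the cell is
\[
\dep(m)\triangleq\log\frac1{m(-R)}+\int_{\mbb J}(m'/m)^-\,ds.\tag*{$\square$}
\]
\end{defn}

\begin{lem}[Number of Cells]\label{lem_cells}
The polynomials in Lemma \ref{lem_approx}(ii) can be partitioned into at most $\exp\big(L\log\frac1v+o(L\lambda)\big)$ cells, each of depth at most $L\log\frac1r+o(L\lambda)$.
\end{lem}
\begin{IEEEproof}
Put $p=\bar x'$, $\omega=2\pi/L'$ and $z=e^{i\omega s}$. Since $p$ is real, its zeros in $z$ lie on the unit circle or come in pairs $\zeta,1/\bar\zeta$. We can therefore write $p=c\prod_{j=1}^kg_j$ with $c$ real and $k\le N$. Each factor is either
\[
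\frac2\omega\sin\frac{\omega(s-t_j)}2,\qquad t_j\in[0,L'),
\]
or one of a conjugate pair $(z-\zeta)/\omega$, $\overline{(z-\zeta)}/\omega$ with $|\zeta|<1$. In either case $|g_j'|\le1$ and $|g_j|=|z-\zeta_j|/\omega$ for some $|\zeta_j|\le1$.

The polynomial $P(z)=|c|\omega^{-k}\prod_j(z-\zeta_j)$ has modulus $|p|$ on the unit circle. Thus $|c|\omega^{-k}\le\|p\|\le2^k|c|\omega^{-k}$. As $\eps^3\le\|p\|\lesssim1$, we get $|\log|c||\lesssim1$.

Sort the polynomials by the number of factors of each kind and by the sign of $c$. Then quantize $\log|c|$, each $t_j$, and the real and imaginary parts of each $\zeta/\omega$ with step $v$. There are at most $N+1$ real parameters, each with range $\lesssim1$. This gives the stated number of parts.

To see that a part is a cell, fix one member and define
\[
d_j(s)=\frac{|(1+\omega r)z-\zeta_j|}\omega,\qquad m=|c|\prod_jd_j,\qquad\frac1\ell=1+\sum_j\frac1{d_j}.
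\]
We have $\max\{r,|g_j|\}\le d_j\le|g_j|+r$ and $|d_j'|\le2$. Also, $d_j(s)$ is at least a constant times the distance from $s$ to $\omega^{-1}\arg\zeta_j+L'\mbb Z$. These facts give all of \eqref{eq_c1} except $m\lesssim\ell$.

For that bound, let $P_j=P/(z-\zeta_j)$. By Bernstein's inequality, $|P_j|$ is at least half its maximum on an arc of length $1/N$. This arc contains a point whose distance from $\zeta_j$ is at least a constant times $1/N$. So $|P_j|=O(N\|p\|)$ on the unit circle. Passing to the circle of radius $1+\omega r$ increases the maxima of $|P|$ and $|P_j|$ by at most the factor $(1+\omega r)^N=O(1)$. Hence $m/\ell=m+\sum_jm/d_j\lesssim1$.

The factors of any other member $\tilde p$ differ from the $g_j$ by at most $2v$, and its constant is $c(1+O(v))$. Since $v/\ell=o(1)$, expanding the product gives
\[
|\tilde p|\le2m,\qquad|\tilde p'|\le2m/\ell,\qquad|\tilde p-p|=O(vm/\ell).
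\]
Moreover, $|p|\ge m\prod_j(1-r/d_j)\ge m(1-r/\ell)$. The remaining conditions of Definition \ref{def_cell} follow.

Finally, the maximum of $m$ over a period is at least $\eps^3$, and $d_j\le L'$. Therefore
\[
\dep(m)\le3\lambda+N\log L'+\sum_j\big(\dep(\min\{d_j,1\})+\dep(\max\{d_j,1\})\big).
\]
Each $d_j$ descends once and ascends once per period. The set $\{d_j<1\}$ has bounded length in a period, so it meets $\mbb J$ in at most one interval. Thus $\min\{d_j,1\}$ is non-increasing and then non-decreasing on $\mbb J$, and its depth is at most $\log(1/r)$. The depth of $\max\{d_j,1\}$ is at most $2\log L'$. Summing over $j$ ends the proof.
\end{IEEEproof}

\begin{lem}[Number of Classes]\label{lem_classes}
A cell can be partitioned into at most $\exp\big((1+o(1))\dep(m)+O(\lambda)\big)$ \emph{classes} such that any $f,g$ in one class satisfy $|f-g|\lesssim v_1m$ on $\mbb J$, and $|f-g|\le\eps^2vm$ at $0$ and at $L$.
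\end{lem}
\begin{IEEEproof}
Let $\tau_0=-R$. Let $\tau_i$ be the first point after $\tau_{i-1}$ that equals $0$ or $L$, or at which $m$ differs from $m(\tau_{i-1})$ by a factor $K$. Since $m\lesssim1$, the total variation of $\log m$ is at most $2\dep(m)+O(\log\lambda)$. There are thus at most $4+2\dep(m)/\sqrt\lambda$ such points.

Sort the functions by the integers $\lfloor f(\tau_i)/(vm(\tau_i))\rfloor$. The first takes $\lesssim1/(vm(-R))$ values. If $f$ and $g$ share the integer at $\tau_{i-1}$, then \eqref{eq_c1} and \eqref{eq_c2} give
\begin{equation}\label{eq_level}
|f(s)-g(s)|\lesssim v\max_{[\tau_{i-1},s]}m,\qquad s\ge\tau_{i-1}.
\end{equation}
So, given the previous integer, the next takes $\lesssim\max_{[\tau_{i-1},\tau_i]}m/m(\tau_i)$ values. The logarithms of these ratios sum to at most $\int_{\mbb J}(m'/m)^-$. The implied factors add $O(\log\lambda)$ per point, and $\log(1/v)=O(\lambda)$. This proves the count.

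Up to the next point $\tau_i$, or to the end of $\mbb J$, the right side of \eqref{eq_level} is at most $K^2vm(s)=v_1m(s)$. Refining the quantization at $0$ and $L$ by the factor $\eps^2$ adds $O(\lambda)$ to the exponent.
\end{IEEEproof}

By Lemmas \ref{lem_cells} and \ref{lem_classes}, the logarithm of the total number of classes is at most
\begin{equation}\label{eq_count}
L\log\frac1{vr}+o(L\lambda)=L\log\frac{\sqrt r}\eps+o(L\lambda).
\end{equation}

\subsection{Indistinguishability within a Class}

We first show that two members of a class differ, up to a negligible remainder, by a change of time. Put $\mbb J_0=[-R+2,L+R-2]$.

\begin{lem}[Change of Time]\label{lem_warp}
Let $f,g$ belong to one class. There is a Lipschitz function $w$ on $\mbb R$, vanishing outside $\{s\in\mbb J:\ell(s)>3r\}$, such that
\[
|w|\lesssim v_1,\qquad|w'|\lesssim\frac{v_1}\ell,\qquad|w(0)|+|w(L)|\le\eps^2,
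\]
and
\begin{equation}\label{eq_res}
\int_{\mbb J_0}\big(f(s)-g(s+w(s))\big)^2ds\lesssim\frac{\eps^2}{K^2}.
\end{equation}
\end{lem}
\begin{IEEEproof}
Choose a cutoff $0\le\chi\le1$ with $|\chi'|\lesssim1/\ell$. Let it equal one on $\mbb J_0\cap\{\ell\ge4r\}$, and let it vanish where $\ell\le3r$ and within distance one of the ends of $\mbb J$.

Since $v_1\le r/K$, both $m$ and $\ell$ change by a factor $1+o(1)$ over distances $\lesssim v_1$. Where $\chi(s)\ne0$, we therefore have $|g'|\ge m(s)/4$ on such a neighborhood of $s$. The equation
\[
g(s+w(s))=g(s)+\chi(s)\big(f(s)-g(s)\big)
\]
has a unique solution in that neighborhood, and $|w|\le4\chi|f-g|/m$. Set $w=0$ elsewhere. This gives the bounds on $w$. Differentiation gives, almost everywhere on $\{\chi\neq0\}$,
\[
|w'|=\frac{|g'(s)-g'(s+w)+(\chi(f-g))'(s)|}{|g'(s+w)|}\lesssim\frac{v_1}\ell.
\]
The integrand in \eqref{eq_res} is $(1-\chi)^2(f-g)^2$, which vanishes unless $\ell\le4r$. By \eqref{eq_c1}, that set has measure $\lesssim r$, and $|f-g|\lesssim v_1r$ on it. The integral is thus $\lesssim v_1^2r^3=\eps^2/K^2$.
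\end{IEEEproof}

A worst-case clock can apply $w$ directly. A Wiener clock cannot, because $\Gamma+w(\Gamma)$ has the wrong quadratic variation. It can, however, follow $w(\Gamma)$ with a short lag, and the noise hides the lag.

\begin{lem}[Wiener Clock]\label{lem_tv}
Let $f,g$ belong to one class, and let $x,\tilde x$ be within $\eps^2$ of $f,g$, respectively, on $\mbb J$. Under the Wiener clock, the laws of $Y_{[0,L]}$ for the inputs $x$ and $\tilde x$ are at total variation distance $\lesssim1/K$.
\end{lem}
\begin{IEEEproof}
Extend $g$ and $\ell$ continuously by constants outside $\mbb J$, so that $|g'|\lesssim\ell$ almost everywhere. Let $F=f$ on $\mbb J_0$ and $F(s)=g(s+w(s))$ elsewhere. The clock leaves $\mbb J_0$ before time $L$ with probability $e^{-\Omega(\lambda^2)}$. Replacing $x,\tilde x$ by $F,g$ therefore changes the output laws by $O(\eps\sqrt L)$ in total variation. Call the new laws $\msf P_F$ and $\msf P_g$. By Pinsker's inequality, it suffices to prove $D(\msf P_F\|\msf P_g)\lesssim K^{-2}$.

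We use the following consequence of Girsanov's theorem \cite{lehec}. If a bounded adapted drift $\mathbf u$ is added to a standard vector Brownian motion, the resulting law has relative entropy at most $\frac12\msf E\int|\mathbf u|^2dt$ with respect to Wiener measure.

Let $U$ be adapted with bounded derivative and $U_0=0$. The output for $F$ is the output for $g$ driven by the clock $\Gamma+U$ and the noise $W_t+\eps^{-1}\int_0^t(F(\Gamma_u)-g(\Gamma_u+U_u))\,du$. By data processing,
\begin{equation}\label{eq_girs}
2D(\msf P_F\|\msf P_g)\le\msf E\int_0^L\bigg(\frac{\dot U_t^2}{\sigma^2}+\frac{(F(\Gamma_t)-g(\Gamma_t+U_t))^2}{\eps^2}\bigg)dt.
\end{equation}
We also use the fact that the expected occupation density of $\Gamma$ is $\min\{1,e^{2s/\sigma^2}\}$. Thus
\begin{equation}\label{eq_green}
\msf E\int_0^\infty\phi(\Gamma_t)\,dt\le\int_{\mbb R}\phi(s)\,ds\qquad\text{for all }\phi\ge0.
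\end{equation}
If $w=0$, take $U=0$ and apply \eqref{eq_res} and \eqref{eq_green}. Otherwise $r<1$, so that
\begin{equation}\label{eq_rfacts}
r^2\ge\eps/\sigma,\qquad r^3\ge\sigma\eps.
\end{equation}

Put $\ell_i=2^ir$. A partition of unity in $\log\ell$ writes $w$ as a sum of $O(\lambda)$ functions $w_i$, $i\ge1$. Each is supported in $\{s\in\mbb J:\ell_i/2\le\ell\le2\ell_i\}$ and satisfies $|w_i'|\lesssim v_1/\ell_i$. This set has measure $\lesssim\ell_i$, so $\int(w_i')^2\lesssim v_1^2/\ell_i$. Define
\[
h_i=\frac\eps{\sigma\ell_i},\qquad q_i=h_i^2+\sigma^2h_i.
\]
By \eqref{eq_rfacts}, $h_i\le\ell_i$ and $q_i\le2\ell_i^2$. With $\Gamma_t=0$ for $t<0$, choose
\[
U_t=\sum_i\frac1{h_i}\int_0^{h_i}w_i(\Gamma_{t-u})\,du-w(0).
\]
Then $U_0=0$ and $|U|\lesssim v_1$. Writing $\Delta_i(t,u)=w_i(\Gamma_t)-w_i(\Gamma_{t-u})$, we have
\begin{equation}\label{eq_U}
\dot U_t=\sum_i\frac{\Delta_i(t,h_i)}{h_i},\qquad w(\Gamma_t)-U_t=w(0)+\sum_i\frac1{h_i}\int_0^{h_i}\Delta_i(t,u)\,du.
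\end{equation}

We claim that, for $0\le u\le h_i$,
\begin{equation}\label{eq_delta}
\msf E\int_0^L\Delta_i(t,u)^2\Big(1+\frac{\ell(\Gamma_t)^2}{\ell_i^2}\Big)dt\lesssim\frac{v_1^2q_i}{\ell_i}.
\end{equation}
The increment $G=\Gamma_t-\Gamma_{t-u}$ has $\msf EG^2\le q_i$ and $\msf EG^4\le6q_i\ell_i^2$. If $\Delta_i\ne0$, then $\ell(\Gamma_t)\lesssim\ell_i+|G|$. For $t\ge u$, the increment is independent of $\Gamma_{t-u}$. We apply \eqref{eq_green} to $\Gamma_{t-u}$ and use $\int(w_i(s+G)-w_i(s))^2ds\le G^2\int(w_i')^2$. The times $t<u$ have measure at most $\ell_i$, and there we use $|\Delta_i|\lesssim v_1|G|/\ell_i$. This proves \eqref{eq_delta}.

Since $|g'|\lesssim\ell$,
\[
|F(\Gamma_t)-g(\Gamma_t+U_t)|\lesssim|F(\Gamma_t)-g(\Gamma_t+w(\Gamma_t))|+\ell(\Gamma_t)\,|w(\Gamma_t)-U_t|.
\]
Insert this and \eqref{eq_U} in \eqref{eq_girs}. By \eqref{eq_res}, \eqref{eq_green}, \eqref{eq_delta} and the Cauchy--Schwarz inequality,
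\[
D(\msf P_F\|\msf P_g)\lesssim\frac1{K^2}+\sum_i\Big(\frac1{\sigma^2h_i^2}+\frac{\ell_i^2}{\eps^2}\Big)\frac{v_1^2q_i}{\ell_i}
=\frac1{K^2}+2\sum_i\Big(\frac{v_1^2}{\sigma^2\ell_i}+\frac{v_1^2\sigma}\eps\Big).
\]
Each of the last two fractions is at most $K^{-2}$, by \eqref{eq_par} and \eqref{eq_rfacts}.
\end{IEEEproof}

\subsection{Bounds on the Information Rates}

For $x\in\mbb B$, let $S(x)$ be the class of $\bar x$ if $A(x)\le L^3$, and put $S(x)=0$ otherwise. Suppose that a random input $X$ satisfies $\msf EA(X)^2=O(L)$. Then $\msf P(S=0)=O(L^{-5})$ and $\msf E\,\mathrm{len}(\hat X)^2=O(L^4)$. Consequently,
\begin{equation}\label{eq_rare}
\msf E\big[\mathbf 1_{\mathcal E}\,\mathrm{len}(\hat X)\big]=o(1)\qquad\text{whenever }\msf P(\mathcal E)=O(L^{-5}).
\end{equation}

\begin{lem}[One Block]\label{lem_block}
For such an input and the Wiener clock, $I(X;Y_{[0,L]})\le H(S)+O(1)$.
\end{lem}
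\begin{IEEEproof}
Write $Y=Y_{[0,L]}$. Comparing the outputs for $X$ and $\hat X$ under the same clock gives $I(X;Y\mid\hat X,S)\le\eps^2/2$.

By Lemma \ref{lem_tv}, we can couple $Y$ with a variable $Y'$ whose law given $X$ depends only on $S$, so that $\mathcal E=\{Y\ne Y'\}$ has probability $O(L^{-5})$. Then $I(\hat X;Y'\mid S)=0$. Revealing $Y'$ and $\mathbf 1_{\mathcal E}$ gives
\[
I(\hat X;Y\mid S)\le\log2+\msf P(\mathcal E)H(\hat X\mid\mathcal E)\le\log2+\msf E\big[\mathbf 1_{\mathcal E}\,\mathrm{len}(\hat X)\big].
\]
The chain rule and \eqref{eq_rare} finish the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem \ref{thm_main}]
Let $X$ be a uniformly chosen codeword. By Fano's inequality, it suffices to bound $I(X;Y_{[0,T]})/T$.

\emph{Wiener clock.} Put $X_k=X(\Gamma_{kL}+\cdot)$, and let $Y^{(k)}$ be the output increments on $[kL,(k+1)L]$. These depend on $X$ and the past only through $X_k$. The chain rule and the concavity of mutual information give
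\[
I(X;Y_{[0,T]})\le\sum_{k<T/L}I(X_k;Y^{(k)})\le\lceil T/L\rceil\,I(X_*;Y_{[0,L]}),
\]
where the law of $X_*$ is the average of the laws of the $X_k$.

With probability bounded below, the clock moves at most $2$ in a unit of time. So \eqref{eq_green} gives $\sum_k\msf E(1+(s-\Gamma_{kL})^2)^{-1}=O(1)$, uniformly in $s$. The energy constraint then yields $\sum_k\msf EA(X_k)^2=O(T)$, that is, $\msf EA(X_*)^2=O(L)$. Lemma \ref{lem_block} and \eqref{eq_count} give \eqref{eq_main} as an upper bound.

\emph{Bounded clock.} Put $X_k=X(kL+\cdot)$, so that again $\sum_kA(X_k)^2=O(T)$. Fix one representative in each class. In a complete block with $S(X_k)\ne0$, apply Lemma \ref{lem_warp} with $g=\bar X_k$ and with $f$ the representative of its class. Let $w_0$ be the affine function that agrees with $w$ at $0$ and $L$, and use the clock
\[
\Gamma_{kL+t}=kL+t+w(t)-w_0(t),\qquad0\le t\le L.
\]
Use the perfect clock in all other blocks. Either $w=0$, or $r<1$ and $|w'|\lesssim v_1/r=\xi/K$. The clock is therefore admissible.

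In a modified block, the noiseless output is within squared $L^2$ distance $o(\eps^2)$ of $f$. In any other block, it is as close to $\hat X_k$. Reveal $S(X_k)$ for every block, and also $\hat X_k$ for every unmodified block. The information that remains is $o(1)$ per block. By \eqref{eq_count} and \eqref{eq_rare}, the revealed variables have entropy at most $L\log(\sqrt r/\eps)+o(L\lambda)$ per complete block on average. The last block contributes $O((L+\log T)^2)=o(T)$. This proves the bound.
\end{IEEEproof}

\section{Conclusions}\label{sec_conc}

We determined the first-order high-SNR capacity of the band-limited Gaussian channel with a drifting clock. A Wiener drift of fixed variance costs one sixth of the degrees of freedom, and a worst-case drift of bounded rate costs one fifth. The heights of the extrema carry all the information that can be sent to first order. For bounded clocks and weak Wiener clocks, peak detection followed by a code for insertions and deletions is therefore first-order optimal. Gaussian signaling is not, because it has too few extrema.

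The results are asymptotic. We have not identified the $o(\log\snr)$ term, and the analysis does not address low SNR or the capacity of the binary deletion-replication channel. A natural next question is whether $\frac12\log(r\,\snr)$ is within a constant of the capacity.

\appendices

\section{Proof of Lemma \ref{lem_strong}}\label{app_strong}

In this regime $r=(\sigma\eps)^{1/3}$. Put $h=r^2/\sigma^2$ and $M=r/h$. Then
\begin{equation}\label{eq_scales}
\frac\eps{\sqrt h}=r^2,\qquad\frac{r^2}{\sqrt M}=\frac\eps{\sqrt r},\qquad hM^2=\sigma^2,\qquad\eps^{-\delta}\le M\le\frac{\sigma_0^2}r.
\end{equation}

\subsection{The Estimator}
Call $[ih,(i+1)h]$ slot $i$. Put
\[
\bar Y_i=\frac{Y_{(i+1)h}-Y_{ih}}h,\qquad D_i=\frac{\bar Y_i-\bar Y_{i+1}}{r^2}.
\]
Let $\tau\in[1/\lambda,2/\lambda]$ be a multiple of $h$, and call $[k\tau,(k+2)\tau]$ window $k$.

In a window, let $y$ be the largest multiple of $r^2$ not exceeding $\max_i\bar Y_i-\lambda^3r^2$. \emph{Select} $i$ if slots $i-1,i,i+1$ lie in the window and $\bar Y_{i-1}\ge y$. Write $\langle\cdot\rangle$ for the average over selected indices. Let $\hat a_k^+$ be the letter nearest to
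\begin{equation}\label{eq_est}
\langle\bar Y\rangle+r^2\,\frac{3(\langle D^2\rangle-2)-7\langle D\rangle^2}{8\langle D\rangle},
\end{equation}
or an arbitrary letter if this is undefined. Define $\hat a_k^-$ in the same way from $-Y$.

\subsection{Conditional Moments}
Condition on the past at the start of a window. Let $s_j$ be the peak nearest to the clock at that time. By symmetry we may assume that $j$ is even. Put
\[
\kappa=\tfrac12|x''(s_j)|,\qquad G_u=\frac{\Gamma_{hu}-s_j}r,\qquad V_i=\frac{a_j-\bar Y_i}{r^2}.
\]
Then $\kappa$ is bounded above and below, $G$ is a Brownian motion with unit variance and drift $1/M$, and $D_i=V_{i+1}-V_i$. Since $x'''$ is bounded,
\[
V_i=\kappa\int_i^{i+1}G_u^2\,du+\Xi_i+O\Big(r\int_i^{i+1}|G_u|^3du\Big),
\]
where the $\Xi_i$ are independent standard normal variables, independent of $G$.

For a driftless Brownian motion $G$ started at $g$, let $I_0=\int_0^1G^2$ and $I_1=\int_1^2G^2$. It\^o's formula gives
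\[
I_1-I_0=1+2\int_0^2\min\{u,2-u\}\,G_u\,dG_u.
\]
Hence $\msf EI_0=g^2+\frac12$, $\msf E(I_1-I_0)=1$ and $\msf E(I_1-I_0)^2=1+\frac83(g^2+1)=\frac83\msf EI_0+\frac73$.

Let $\msf E_i$ denote expectation given the past at time $ih$. When $|G_i|\le\lambda^2$, the drift and the cubic term change these moments by $\lesssim1/M$, in view of \eqref{eq_scales}. Up to errors of this size,
\begin{equation}\label{eq_mom}
\msf E_iD_i=\kappa,\qquad\msf E_iD_i^2=\tfrac83\kappa\,\msf E_iV_i+\tfrac73\kappa^2+2.
\end{equation}
On the same event, the conditional second moments of $V_i$, $D_i$ and $D_i^2$ are $\lesssim1$.

\subsection{Regular Windows}
For a multiple $y'$ of $r^2$ with $\lambda^3/2\le(a_j-y')/r^2\le2\lambda^3$, let $\iota_i$ be the indicator of $\{\bar Y_{i-1}\ge y',\ |G_i|\le\lambda^2\}$. It is determined at time $ih$. Call the window \emph{regular} if the following hold.
\begin{enumerate}[(a)]
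\item The oscillation of $\Gamma$ on the window is at most $1/8$.
\item In each slot, both $|\Xi_i|$ and the oscillation of $G$ are at most $\lambda$.
\item For every such $y'$ and each $F\in\{V,D,D^2\}$, we have $|\sum_i\iota_i(F_i-\msf E_iF_i)|\lesssim\sqrt M$. The sum is over the $i$ with slots $i-1,i,i+1$ in the window.
\end{enumerate}

Gaussian tail bounds show that (a) or (b) fails with probability $e^{-\Omega(\lambda)}$. The expected occupation density of $G$ is at most $M$. Since $G$ moves at most $2$ in a slot with probability bounded below, we get $\msf E\sum_i\iota_i=O(\lambda^2M)$. Terms in (c) whose indices differ by at least two are orthogonal, so each sum has second moment $\lesssim M$. There are $O(\lambda^3)$ values of $y'$. With a large enough exponent in (c), Chebyshev's inequality shows that the window is irregular with conditional probability at most $\lambda^{-2}$.

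Windows of the same parity do not overlap. Comparison with a binomial variable shows that only $O(T/\lambda)$ windows are irregular, with probability tending to one as $T\to\infty$.

\subsection{Recovering the Heights}
Let $t_j$ be the first time the clock reaches $s_j$, and put $k_j=\lfloor t_j/\tau\rfloor$. Call $j<n$ \emph{well visited} if $t_{j+1}-t_j>\tau$ and the clock spends at least $hM/\lambda$ of the interval $[t_j,t_j+\tau]$ within distance $r$ of $s_j$. These events are independent by the strong Markov property.

Each has probability $1-o(1)$. The first condition is clear since $\tau\to0$. For the second, run $G$ from zero for a time $\Theta=M^2/(\sigma_0^2\lambda)\le\tau/h$. Removing the drift changes its law by $o(1)$, since $\Theta/M^2\to0$. Without drift, the time spent in $[-1,1]$, divided by $\sqrt\Theta$, converges in law to twice the Brownian local time at zero. That limit is almost surely positive, and $M/\lambda=o(\sqrt\Theta)$.

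The $k_j$ are strictly increasing over well visited indices. Hence, with probability tending to one, at least $(1-\delta)n$ indices are well visited and have a regular window $k_j$ inside $[0,T]$. Fix such a $j$.

Throughout its window the clock is within $1/8$ of $s_j$, where $a_j-x(s)$ is comparable to $(s-s_j)^2$. By (b), every $V_i$ is at least $-\lambda$, and $V_i=O(\lambda^2)$ in every slot in which $G$ visits $[-1,1]$. The threshold $y$ is therefore one of the values $y'$ in (c), and at least $M/\lambda-2$ indices are selected. For a selected $i$ we have $V_{i-1}\le2\lambda^3$, which forces $|G_i|=O(\lambda^{3/2})$. Thus the selected indices are exactly those with $\iota_i=1$.

Averaging \eqref{eq_mom} and using (c), we obtain
\[
|\langle D\rangle-\kappa|+\big|\langle D^2\rangle-\tfrac83\kappa\langle V\rangle-\tfrac73\kappa^2-2\big|\lesssim M^{-1/2},\qquad|\langle V\rangle|\lesssim1.
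\]
Since $a_j=\langle\bar Y\rangle+r^2\langle V\rangle$, the estimate \eqref{eq_est} has error $\lesssim r^2/\sqrt M=\eps/\sqrt r$. This is less than half the spacing of the alphabet, so $\hat a_{k_j}^+=a_j$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem_approx}}\label{app_approx}

Let $\phi$ have a smooth Fourier transform that is supported in $[-4,4]$ and equals one near $[-\pi,\pi]$. Then $x=x*\phi$ and $(1+s^2)|\phi^{(j)}(s)|=O(5^j)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_der}
|x^{(j)}(s)|=O\big(5^j(1+|s|)A(x)\big),
\end{equation}
uniformly in $j$ and $s$.

For (i), let $\hat x$ be the Taylor polynomial of $x$ at zero with $d$ terms, with each derivative rounded to a multiple of $2^{-d}$. Since $(5|s|)^d/d!\le2^{-d}e^{10|s|}$,
\[
|x(s)-\hat x(s)|=O\big((1+A(x))\,2^{-d}e^{11|s|}\big).
\]
Also $\msf E\int_0^Le^{22|\Gamma_t|}dt=e^{O(L)}$. It is therefore enough to let $d$ be a large constant times $L+\log(2+A(x))$. By \eqref{eq_der}, each rounded derivative takes $e^{O(d)}$ values. The description has length $O(d^2)$.

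For (ii), let $\rho$ be the probability density proportional to
\[
\Big(\frac{\sin(s/\lambda^2)}{s/\lambda^2}\Big)^{2\lceil\lambda\rceil}.
\]
Its spectrum lies within $O(1/\lambda)$ of zero, and $\rho(s)\le(\lambda^2/|s|)^{2\lceil\lambda\rceil}$. Put $\chi=\rho*\mathbf 1_{[-2R,L+2R]}$ and
\[
\bar x(s)=\sum_{k\in\mbb Z}(\chi x)(s+kL').
\]
The Fourier coefficients of $\bar x$ are proportional to samples of the transform of $\chi x$. Its degree is therefore at most $L'(1+O(1/\lambda))/2$.

Since $R=\lambda^3$, the tails of $\rho$ beyond $R$, weighted by any fixed power of $|s|$, are smaller than every power of $\eps$. With \eqref{eq_der}, this gives $\|\bar x\|\lesssim1$ and $|x-\bar x|+|x'-\bar x'|\le\eps^2/2$ on $\mbb J$. If $\|\bar x'\|<\eps^3$, add $\frac14\eps^2\sin(2\pi s/L')$ to $\bar x$.\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop_gauss}}\label{app_gauss}

We repeat the converse with different cells. For $x\in\mbb B$, put $m_x=|x'|+r$ and $\ell_x=\min\{1,m_x\}$. We have $\msf EA(X)^2=O(1)$ and
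\begin{equation}\label{eq_rice}
\msf E\frac1{m_X(s)}=\sqrt{\frac2{\pi\mu_2}}\,\log\frac1r+O(1).
\end{equation}
Set $S(x)=0$ if $A(x)>L^3$ or $\int_{\mbb J}ds/m_x>L^7$. By Markov's inequality, this has probability $O(L^{-5})$.

Sort the other inputs by rounding the at most $N+1$ real Fourier coefficients of $\bar x$ to multiples of $v$. This gives at most $\exp(L\log\frac1v+o(L\lambda))$ parts. Within a part, $|x'-\tilde x'|\lesssim v$ on $\mbb J$. By \eqref{eq_der}, each part is a cell with $(m,\ell)=(m_f,\ell_f)$, for any member $f$. Choose $f$ so that $\dep(m_f)$ is within one of its infimum over the part. Split the cell by Lemma \ref{lem_classes}, and let $S(x)$ be the class of $x$. Then
\[
H(S)\le L\log\frac1v+(1+o(1))\,\msf E|\dep(m_X)|+o(L\lambda).
\]

The variables $X'(s)$ and $X''(s)$ are independent, and $\msf E(X''(s))^-=\sqrt{\mu_4/(2\pi)}$. So \eqref{eq_rice} gives $\msf E(m_X'/m_X)^-=\nu\log(1/r)+O(1)$. Also $\msf E|\log m_X(-R)|=O(1)$. Therefore
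\[
\frac{H(S)}L\le\log\frac1v+\nu\log\frac1r+o(\lambda)=\log\frac{\sqrt r}\eps-(1-\nu)\log\frac1r+o(\lambda).
\]
Lemmas \ref{lem_warp}, \ref{lem_tv} and \ref{lem_block} apply to these classes without change. By stationarity, every block input $X(\Gamma_{kL}+\cdot)$ has the law of $X$. Summing over blocks proves the bound. A flat spectrum has $\mu_4/\mu_2=3\pi^2/5$, which gives the last assertion.\hfill$\blacksquare$

\end{document}
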